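\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hi}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ACM}{ACM}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
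\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{{\mathfrak a}}

\begin{document}

\title[Families of smooth ACM varieties]{Families of smooth arithmetically Cohen-Macaulay varieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arithmetically Cohen-Macaulay (ACM) schemes of codimension 2 are unobstructed, and so are general determinantal varieties of dimension at least 2. We show that no lower bound on the dimension extends this to smooth ACM varieties. For every $n\ge 2$, every singularity type of finite type over $\ZZ$ occurs on $\Hi(\PP^{4n-3})$ at a smooth ACM $n$-fold, and on $\Hi(\PP^{4n+1})$ at a smooth arithmetically Gorenstein $n$-fold. If $n\le 3$ (resp. $n\le 6$), codimension 3 (resp. 4) suffices, and this is best possible.
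\end{abstract}

\maketitle

\section{Introduction}

This paper is about the singularities of the Hilbert scheme at smooth arithmetically Cohen-Macaulay varieties. A subvariety $X\subset\PP^N$ of dimension $n\ge1$ is {\it arithmetically Cohen-Macaulay} (ACM) if $H^i_*(\cI_X)=0$ for $1\le i\le n$. It is {\it arithmetically Gorenstein} (AG) if, in addition, $\omega_X$ is a twist of $\cO_X$. We write $\ACM_n(\PP^N)$ (resp. $\AG_n(\PP^N)$) for the open subscheme of $\Hi(\PP^N)$ of {\it smooth} ACM (resp. AG) $n$-folds.

Ellingsrud \cite{El} proved that ACM schemes of codimension 2 are unobstructed, because their deformations come from deforming the Hilbert-Burch matrix. The extension of his theorem to higher codimension has been pursued for determinantal schemes, and there the dimension is decisive. Kleppe \cite{K1} shows that determinantal points and curves can have deformations which are not determinantal, and he counts them. In dimension at least 2 such deformations disappear and the general determinantal variety is unobstructed, under mild conditions on the degrees (\cite{K1}, Thm.\! 4.10 in codimension at most 4, and \cite{K2}, \cite{FF} in general). This leads to the following problems.

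\vskip 2pt
(1) Are smooth ACM varieties unobstructed once their dimension is large enough?

(2) If not, which singularities does $\ACM_n(\PP^N)$ have for {\it fixed} $n$ and $N$?

(3) Answer the same questions for AG varieties.
\vskip 4pt

Following Vakil \cite{V}, a {\it singularity type} is an equivalence class of pointed schemes of finite type over $\ZZ$, for the relation generated by smooth morphisms, and a scheme satisfies {\it Murphy's law} if it exhibits every singularity type. We prove, for every $n\ge2$, that Murphy's law holds for
\begin{align*}
\ACM_n(\PP^N)&\quad\text{if } N\ge 4n-3,\ \text{ or if } n\le3 \text{ and } N\ge n+3,\\
\AG_n(\PP^N)&\quad\text{if } N\ge 4n+1,\ \text{ or if } n\le6 \text{ and } N\ge n+4 .
\end{align*}
The main result is Theorem~\ref{main}, and the other cases are Corollary~\ref{gor} and Theorem~\ref{low}. The bounds $n+3$ and $n+4$ are sharp. We do not claim that the bounds $4n-3$ and $4n+1$ are, but Hartshorne's conjecture on complete intersections predicts that the codimension has to grow linearly with $n$ (Remark~\ref{sharp}).

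Vakil proved Murphy's law for surfaces in $\PP^4$, which is our starting point, and for smooth surfaces in $\PP^5$. He also obtains ACM surfaces with arbitrary deformation spaces. He does so by passing to a sufficiently ample embedding, so the ambient space depends on the singularity. Erman \cite{Er} and Jelisiejew \cite{J} carried the law over to punctual schemes with a fixed Hilbert function.

Our varieties are degeneracy loci of maps of vector bundles on an auxiliary variety $Y$. The singularity is first encoded in a module concentrated in three degrees, and then in a syzygy bundle of this module (Section 3). Using flags $X\subset Y$, as in \cite{K1}, we show that every deformation of the degeneracy locus comes from deforming $Y$, the bundles and the map (Section 4).

The difficulty is to make $X$ both smooth and ACM. A general degeneracy locus of dimension $n$ is smooth when its codimension in $Y$ is at least $n-1$. Its Eagon-Northcott complex then involves symmetric powers of the bundle up to order at least $n-2$, and on $\PP^N$ their cohomology prevents $X$ from being ACM. We therefore take for $Y$ a linear {\it determinantal} variety. It is fibered over $\PP^4$, and bundles pulled back from $\PP^4$ have no cohomology in the degrees that matter (Section 5). Thus one determinantal step gives unobstructed varieties, while two steps give every singularity.

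\vskip 4mm

{\bf Notation:} Hilbert schemes and other parameter schemes are taken over $\ZZ$. Varieties are defined over an algebraically closed field $k$ of any characteristic. For $X\subset Y\subset\PP^N$ we write $\cI_{X/Y}$ for the ideal sheaf of $X$ in $Y$, $\cN_Y$ for the normal sheaf of $Y$ in $\PP^N$, and $H^i_*(\cF)=\bigoplus_t H^i(\cF(t))$. Symmetric and divided powers are denoted by $S^p$ and $D^p$.

Throughout, $A\to B$ is a surjection of artinian local rings with residue field $k$ whose kernel $\fa$ has length one. These rings need not contain a field. A subscript $A$ or $B$ indicates a flat deformation, and an object over $A$ {\it lifts} its restriction to $B$. We use the infinitesimal criterion in the following form. A morphism $\cP\to\cH$ of schemes locally of finite type over $\ZZ$ is smooth at a $k$-valued point if, for all such $A\to B$ and every $B$-point of $\cP$ through the given point, each lifting to $A$ of its image in $\cH$ comes from a lifting in $\cP$.

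\section{Background}

We collect the facts that will be used. The first is part of \cite{V}, Main Theorem 1.1 (item M2d in the arXiv version).

\begin{theorem}[Vakil]\label{vakil}
The Hilbert scheme of surfaces in $\PP^4$ satisfies Murphy's law.
\end{theorem}

Next we recall two standard consequences of the local criterion of flatness.

\vskip 2pt
(F1) Let $P_s\to\dots\to P_0\to M_A\to0$ be a complex of flat $A$-modules whose reduction to $k$ is exact except at $P_s$. Then the complex is exact except at $P_s$, and the kernels of all its maps are flat and commute with base change. In particular a free resolution of $M_B$ can be lifted, one map at a time, to any lifting $M_A$.

(F2) If $P_2\to P_1\to P_0$ is a complex of flat $A$-modules whose reduction is exact at $P_1$, then $\coker(P_1\to P_0)$ is flat.
\vskip 2pt

Let $Y\subset\PP^N$ be a smooth variety of dimension $m$. By Serre duality and Serre vanishing, every vector bundle $\cF$ on $Y$ satisfies
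\begin{equation}\label{serre}
H^i(Y,\cF(-t))=0\quad\text{for } i<m \text{ and } t\gg0 .
\end{equation}

Let $E$ and $G$ be vector bundles on $Y$ of ranks $r\ge1$ and $r+c-1$, where $c\ge2$, and put $n=m-c$. Suppose that $2\le n\le c+1$ and that the sections of $G^*\otimes E(d)$ generate its 1-jets. A general $\varphi:G(-d)\to E$ is then transversal to the rank strata, in any characteristic (cf. \cite{Kl}). The stratum of corank 2 has codimension $2c+2>m$. Hence the scheme $X$ defined by the maximal minors of $\varphi$ is smooth of dimension $n$, and $\cL=\coker\varphi$ is a line bundle on $X$. Locally $\varphi$ is the direct sum of an isomorphism and a row formed by a regular sequence. It follows that every deformation of $(Y,E,G,\varphi)$ induces flat deformations of $X$ and $\cL$.

The Eagon-Northcott and Buchsbaum-Rim complexes (\cite{Ei}, \S A2.6) are resolutions
\begin{align}
&0\to\cA_{c-1}\to\dots\to\cA_0\to\cI_{X/Y}\to0,\label{EN}\\
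&0\to\cB_{c-1}\to\dots\to\cB_1\to G(-d)\to\im\varphi\to0,\label{BR}
\end{align}
whose terms are
\begin{align*}
\cA_p&=\wedge^{r+p}G\otimes(S^pE)^*\otimes\det E^*(-(r+p)d),\\
\cB_p&=\wedge^{r+p}G\otimes(S^{p-1}E)^*\otimes\det E^*(-(r+p)d).
\end{align*}

Similarly let $m=n+3$ with $2\le n\le6$, let $E$ have rank $2t+1\ge3$, and let $\varphi$ be a general section of $(\wedge^2E)(d)$, $d\gg0$. Alternating matrices of corank 5 have codimension $10>m$. So the scheme $X$ defined by the Pfaffians of order $2t$ is smooth of dimension $n$. Locally $\varphi$ is the sum of a nondegenerate form and a $3\times3$ alternating matrix whose entries define $X$, and deformations of $(Y,E,\varphi)$ again induce flat deformations of $X$. With $\Delta=(\det E)(td)$ we have the resolution \cite{BE}
\begin{equation}\label{Pf}
0\to\Delta^{-1}(-d)\to E^*(-d)\xrightarrow{\ \varphi\ }E\xrightarrow{\ q\ }\cI_{X/Y}\otimes\Delta\to0 ,
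\end{equation}
and $\omega_X\simeq\omega_Y\otimes\Delta^2(d)|_X$. In both situations $X\neq\emptyset$ for $d\gg0$, because \eqref{serre} gives $H^0(\cI_{X/Y})=0$.

We shall meet three lifting problems. The first is the usual criterion for a projection of the Hilbert flag scheme to be smooth, cf. \cite{K1}, Rem.\! 4.8.

\begin{lemma}\label{lift}
Let $Y\subset\PP^N$ be smooth.

{\rm (i)} Let $X\subset Y$ satisfy $H^1(\cN_Y\otimes\cI_{X/Y})=0$. Given $X_B\subset Y_B\subset\PP^N_B$ and a lifting $X_A\subset\PP^N_A$, there is a lifting $Y_A$ containing $X_A$.

{\rm (ii)} Let $\cL_A$ be an $A$-flat coherent sheaf on $Y_A$, and let $q_B:E_B\to\cL_B$ be a surjection from a vector bundle on $Y_B$. If $H^2(E^*\otimes\ker q)=0$, then $(E_B,q_B)$ lifts to a surjection $q_A:E_A\to\cL_A$ from a vector bundle on $Y_A$.

{\rm (iii)} Let $0\to E\to\cF_s\to\dots\to\cF_0\to0$ be an exact complex of vector bundles on $Y$, let $\cZ_i\subset\cF_i$ be the kernel of the differential, and suppose $H^1(\cZ_i^*\otimes\cF_i)=0$ for $0\le i\le s$. Given a deformation of the complex on $Y_B$, and liftings of all its terms to $Y_A$, the differentials lift so as to form an exact complex.
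\end{lemma}

\begin{proof}
(i) Locally $Y_B$ is defined by a regular sequence in $\cI_{X_B}$, which we can lift to $\cI_{X_A}$. The local solutions form a torsor under $\cH om(\cI_Y,\cI_{X/Y})=\cN_Y\otimes\cI_{X/Y}$.

(ii) Liftings exist locally, since $E_B$ is locally free. Two of them are locally isomorphic, since a map $E\to\cL$ locally factors through $q$. The automorphisms of a lifting form the sheaf $E^*\otimes\ker q$. So the obstruction to gluing lies in $H^2(E^*\otimes\ker q)$.

(iii) Start with $\cZ_{s,A}=E_A$. If $\cZ_{i,A}$ has been constructed, the inclusion $\cZ_{i,B}\to\cF_{i,B}$ lifts by the hypothesis. The lifted map is the inclusion of a subbundle, and we take its cokernel for $\cZ_{i-1,A}$.
\end{proof}

\section{The deformations of syzygy bundles}

Let $S=k[y_0,\dots,y_a]$ with $a\ge4$, and let $M=M_0\oplus M_1\oplus M_2$ be a graded $S$-module of finite length. Choose bases of the $M_j$. We denote by $\Mod$ the affine scheme of all graded module structures on free modules of the same three ranks. Its points are $(a+1)$-tuples of commuting operators of degree one.

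The next result is proved by truncation, an idea used in \cite{AK}, \cite{Er} and \cite{J}. What matters for us is that the number of nonzero degrees of $M$ does not depend on the singularity.

\begin{proposition}\label{mod}
Let $a\ge4$. Every singularity type is the type of $\Mod$ at some module $M=M_0\oplus M_1\oplus M_2$, over a suitable field $k$.
\end{proposition}

\begin{proof}
Let $\cH$ be the scheme of pairs $Z\subset\Lambda\subset\PP^a$, where $\Lambda$ is a linear space of dimension 4 and $Z$ is a surface. Locally it is the product of a Grassmannian and the Hilbert scheme of Theorem~\ref{vakil}. So it has the given type at some point $(Z,\Lambda)$, which we view over the algebraic closure $k$ of its residue field.

Put $\cI=\cI_{Z/\Lambda}$. Choose $\mu$ so large that $\cI$ is $\mu$-regular and that $\Gamma=\bigoplus_{j\ge0}H^0(\cI(\mu+j))$ has a linear free resolution $P_\bullet$ over $S$. Let $M=\Gamma/\Gamma_{\ge3}$. Near our point the spaces $\Gamma_0,\Gamma_1,\Gamma_2$ form vector bundles on $\cH$. Their frame bundle $\cH'$ is smooth over $\cH$ and maps to $\Mod$. We {\it claim} that $\cH'\to\Mod$ is smooth.

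Take a $B$-point of $\cH'$ and a lifting $M_A$ of $M_B$. The module $\Gamma_B$ is flat, so it has a linear resolution $P_{\bullet,B}$. In degrees at most 2 this is a resolution of $M_B$, and $P_i$ is generated in degree $i$. By (F1) we can therefore lift it to a complex $P_{2,A}\to P_{1,A}\to P_{0,A}\to M_A$. By (F2) the module $\Gamma_A=\coker(P_{1,A}\to P_{0,A})$ is a flat lifting of $\Gamma_B$, and it agrees with $M_A$ in degrees at most 2. The sheaf $\cI_A=\widetilde{\Gamma_A}(-\mu)$ lifts $\cI_B$, and $(\Gamma_A)_j=H^0(\cI_A(\mu+j))$ for $j\ge0$ by base change. It remains to see that $\cI_A$ is the ideal sheaf of a lifting $Z_A\subset\Lambda_A$.

On $U=\PP^a-Z$ the sheaf $\cI_A$ is flat and locally cyclic. Hence it is a line bundle on a flat lifting of $\Lambda_B\cap U$. Such liftings form a torsor under $H^0(\Lambda-Z,\cN_\Lambda)=H^0(\Lambda,\cN_\Lambda)$, so this one is $\Lambda_A\cap U$ for a linear space $\Lambda_A$ lifting $\Lambda_B$. As $\cI_A$ has no local sections supported on $Z$, it is an $\cO_{\Lambda_A}$-module.

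We finish with the determinant argument of \cite{Ko}. Being $A$-flat, $\cI_A$ has a finite locally free resolution on $\Lambda_A$. Its determinant deforms $\cO_\Lambda$ and is therefore trivial. This gives an isomorphism $\cI_A\simeq\cO_{\Lambda_A}$ over $U$, which extends to a map $\cI_A\to\cO_{\Lambda_A}$ because $Z$ has codimension 2 in $\Lambda$. After multiplication by a unit of $A$, this map lifts the inclusion $\cI_B\subset\cO_{\Lambda_B}$. Hence it is injective with flat cokernel $\cO_{Z_A}$, and the claim follows.
\end{proof}

Let $Q=S/(f_1,\dots,f_e)$ be the coordinate ring of a smooth complete intersection $T\subset\PP^a$ of dimension at least 4, with $\deg f_i=a+4$. We allow $e=0$. Every deformation of $M$ is annihilated by all forms of degree at least 3, so it is a module over every deformation of $Q$. Fix a graded free resolution $F_\bullet$ of $M$ over $Q$, not necessarily minimal, whose terms are finitely generated in non-negative degrees. Fix also an integer $s\ge2$, with $s\le a-2$ if $e=0$. Sheafifying, we get an exact complex of vector bundles on $T$,
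\begin{equation}\label{syz}
0\to\cZ_s\to\cF_s\to\dots\to\cF_0\to0 .
\end{equation}
We call $\cZ_s$ the {\it syzygy bundle}.

Let $\cC$ be the scheme, of finite type over $\ZZ$, which parameterizes a regular sequence $f_1,\dots,f_e$, a point $M$ of $\Mod$ and a complex $F_s\to\dots\to F_0\to M$ over the corresponding ring $Q$, with all degrees fixed. Near our point the sheafified complex stays exact, so $\cZ_s$ extends to a family of vector bundles.

\begin{proposition}\label{complex}
{\rm (i)} The morphism $\cC\to\Mod$ is smooth at the given point.

{\rm (ii)} Given a $B$-point of $\cC$, every lifting of $f_1,\dots,f_e$ and of the complex $F_{s,B}\to\dots\to F_{0,B}$ comes from a lifting in $\cC$.

{\rm (iii)} The complex \eqref{syz} satisfies $H^1(T,\cZ_i^*\otimes\cF_i)=0$ for $0\le i\le s$.
\end{proposition}

\begin{proof}
(i) Lift the $f_i$ arbitrarily and apply (F1).

(ii) By (F2) the cokernel of $F_{1,A}\to F_{0,A}$ is a flat lifting of $M_B$, and we can lift the chosen bases.

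(iii) We have $H^0_*(\cO_T)=Q$ and $H^1_*(\cO_T)=0$. Hence the exact sequence
$0\to\cZ_i^*\to\cF_{i+1}^*\to\cF_{i+2}^*\to\cF_{i+3}^*$ gives $H^1_*(\cZ_i^*)\simeq\Ext^{i+2}_Q(M,Q)$. If $e=0$ this vanishes, since $i+2<\dim Q$. If $e>0$, then $\omega_Q=Q(\alpha)$ with $\alpha=e(a+4)-a-1\ge3$. The only nonzero $\Ext^j_Q(M,Q)$ is $\Hom_k(M,k)(-\alpha)$, which lives in degrees at least $\alpha-2>0$. Since $\cF_i$ is a sum of line bundles $\cO_T(-l)$ with $l\ge0$, the assertion follows.
\end{proof}

\section{The deformations of degeneracy loci}

The following result is our tool for computing the Hilbert scheme. For sums of line bundles on $\PP^N$ it is a case of the theorem that the deformations of a determinantal scheme come from deforming its matrix (\cite{K1}, \cite{K2}, \cite{FF}).

\begin{proposition}\label{det}
Let $Y\subset\PP^N$ be a smooth ACM variety of dimension $m=n+c$, where $c\ge2$ and $2\le n\le c+1$, and suppose $n\ge3$ or $c=2$. Let $E$ and $G$ have ranks $r\ge1$ and $r+c-1$, with $H^1(G^*\otimes G)=0$. Suppose that $d\gg0$, or that $Y=\PP^N$, $E$ and $G$ are trivial and $d=1$. Let $X$ be the degeneracy scheme of a general $\varphi:G(-d)\to E$, and suppose that $X$ is ACM.

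Let $X_B$ be the degeneracy scheme of a deformation $(Y_B,E_B,G_B,\varphi_B)$, and let $X_A\subset\PP^N_A$ be any lifting of $X_B$. Then:

{\rm (i)} $Y_B$ has a lifting $Y_A$ containing $X_A$.

{\rm (ii)} For any such $Y_A$ and any lifting $G_A$ of $G_B$ to $Y_A$, there are liftings $E_A$ and $\varphi_A$ whose degeneracy scheme is $X_A$.
\end{proposition}

\begin{proof}
Put $K=\im\varphi$. We first check that
\begin{equation}\label{three}
H^1(\cN_Y\otimes\cI_{X/Y})=H^2(E^*\otimes K)=H^1(G^*(d)\otimes K)=0 .
\end{equation}
By \eqref{EN} and \eqref{BR} we need the vanishing of $H^1(G^*\otimes G)$, which is assumed, and of
\[
H^{p+1}(\cN_Y\otimes\cA_p),\quad H^2(E^*\otimes G(-d)),\quad H^{p+2}(E^*\otimes\cB_p),\quad H^{p+1}(G^*(d)\otimes\cB_p)
\]
for $p\le c-1$. Each of these is the cohomology, in a degree between 1 and $c+1<m$, of a fixed bundle twisted by a negative multiple of $d$. So they vanish by \eqref{serre} if $d\gg0$. In the other case they are intermediate cohomology groups of line bundles on $\PP^N$. This proves \eqref{three}, and (i) follows from Lemma~\ref{lift} (i).

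(ii) The line bundle $\cL_B=\coker\varphi_B$ lifts to a line bundle $\cL_A$ on $X_A$. If $n\ge3$, this is because $H^2(\cO_X)=0$. If $c=2$, dualizing \eqref{EN} shows that $\cL$ is the tensor product of $\omega_X$ and a line bundle restricted from $Y$. Both factors extend to $X_A$, the second since $H^2(\cO_Y)=0$. Their product restricts to $\cL_B$ since $H^1(\cO_X)=0$.

By \eqref{three} and Lemma~\ref{lift} (ii), the surjection $E_B\to\cL_B$ lifts to $E_A\to\cL_A$. Its kernel $K_A$ is a flat lifting of $K_B=\im\varphi_B$. By \eqref{three} again, $\varphi_B:G_B(-d)\to K_B$ lifts to $\varphi_A:G_A(-d)\to K_A$, which is onto by Nakayama's lemma. Thus $\varphi_A$ is a presentation of $\cL_A$. Its maximal minors generate the zeroth Fitting ideal of $\cL_A$, which is $\cI_{X_A/Y_A}$.
\end{proof}

There is a Pfaffian variant. It is needed only for Theorem~\ref{low} (ii).

\begin{proposition}\label{pf}
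Let $Y\subset\PP^N$ be a smooth ACM variety of dimension $n+3$, $2\le n\le6$, and let $E$ have odd rank at least $3$. Let $X$ be the Pfaffian scheme of a general section $\varphi$ of $(\wedge^2E)(d)$, $d\gg0$, and suppose that $X$ is ACM. If $X_B$ is the Pfaffian scheme of a deformation $(Y_B,E_B,\varphi_B)$, then every lifting $X_A\subset\PP^N_A$ is the Pfaffian scheme of a lifting $(Y_A,E_A,\varphi_A)$.
\end{proposition}

\begin{proof}
Put $K=\im\varphi=\ker q$. By \eqref{Pf} and \eqref{serre} we have $H^1(\cN_Y\otimes\cI_{X/Y})=H^2(E^*\otimes K)=0$. Moreover $H^2(\cO_Y)=0$. So Lemma~\ref{lift} gives $Y_A\supset X_A$, a line bundle $\Delta_A$ lifting $\Delta_B$, and a surjection $q_A:E_A\to\cI_{X_A/Y_A}\otimes\Delta_A$ lifting $q_B$. We look for a lifting $\varphi_A$ whose contraction with $q_A$ is zero.

We first work locally. Write $E_B=H_B\oplus\cO_{Y_B}^3$ and $\varphi_B=\eta_B+\theta(x_B)$, where $\eta_B\in\wedge^2H_B$ is nondegenerate and
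\[
\theta(x)=x_1\,e_2\wedge e_3+x_2\,e_3\wedge e_1+x_3\,e_1\wedge e_2 .
\]
For a suitable trivialization of $\Delta_B$ we have $q_B=(0,x_B)$, and hence $q_A=(\epsilon,x_A)$. The entries of $x_A$ generate $\cI_{X_A/Y_A}$, and those of $\epsilon$ lie in $\fa\cdot\cI_{X_A/Y_A}$ by flatness. After a change of basis which is the identity over $B$, we may assume $\epsilon=0$. Then $\eta_A+\theta(x_A)$ is a solution, for any lifting $\eta_A$.

The local solutions form a torsor under $\cS(d)$, where $\cS$ is the kernel of the contraction $\wedge^2E\to E\otimes\Delta$. Locally $K=H\oplus K_0$, where $K_0$ is the module of relations of $x$. The Koszul complex of $x$ gives
\begin{equation}\label{loc}
\cS=\wedge^2H\oplus(H\otimes K_0)\oplus\cO_Y\,\theta(x),\qquad \wedge^2K_0\simeq\cI_{X/Y}\,\theta(x).
\end{equation}
Hence there is an exact sequence
\[
0\to(\wedge^2K)(d)\to\cS(d)\to\cO_X\to0,
\]
in which $\varphi$ maps to 1. With $J=\Delta^{-1}(-d)$ and $P=E^*(-d)$, the Koszul complex of $J\to P$ yields a resolution
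\[
0\to J^2\to J\otimes P\to\wedge^2P\to\wedge^2K\to0 .
\]
So $H^1((\wedge^2K)(d))=0$ by \eqref{serre}. As $H^1(\cO_X)=0$, we get $H^1(\cS(d))=0$, and a global solution $\varphi_A$ exists.

Since $K_0\subset\cI_{X/Y}\cO_Y^3$, it follows from \eqref{loc} that $\varphi_A$ lies locally in $\wedge^2H_A$ modulo $\cI_{X_A/Y_A}$. Hence its Pfaffian scheme contains $X_A$. Both are flat deformations of $X$, so they are equal.
\end{proof}

\section{The singularities of the ACM locus}

Let $n\ge3$ and $N\ge4n-3$, and put
\[
c=n-1,\qquad m=n+c=2n-1,\qquad b=N-m\ge 2n-2 .
\]
Let $W\subset\PP^N$ be defined by the maximal minors of a general matrix of linear forms $\psi:\cO(-1)^{b+4}\to\cO^5$. As $m\le b+1$, this is a smooth ACM variety of dimension $m$. The line bundle $\coker\psi$ and its five generators define a morphism $\pi:W\to\PP^4$. Its graph is the complete intersection in $\PP^N\times\PP^4$ of the $b+4$ divisors of bidegree $(1,1)$ given by the columns of $\psi$. Twists of sheaves on $W$ always refer to $\cO_{\PP^N}(1)$.

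\begin{lemma}\label{W}
Let $\cF$ be a vector bundle on $\PP^4$.

{\rm (i)} Pull-back gives $H^i(\PP^4,\cF)\simeq H^i(W,\pi^*\cF)$ for all $i$.

{\rm (ii)} Let $0<i<m$. If $\cF^*$ is $b$-regular and $H^{i+j}(\cF(-j))=0$ for all $j\ge0$, then $H^i_*(W,\pi^*\cF)=0$.
\end{lemma}

\begin{proof}
The Koszul complex of the graph gives a resolution of $(\pi^*\cF)(t)$ whose $j$-th term, $0\le j\le b+4$, is a sum of copies of $\cO_{\PP^N}(t-j)\boxtimes\cF(-j)$.

(i) We have $b+4\le N$. So for $t=0$ the terms with $j>0$ have no cohomology.

(ii) It suffices that $H^{i+j}$ of the $j$-th term vanishes. By the K\"unneth formula this follows from the vanishing of $H^{i+j}(\cF(-j))$, which is assumed, and of $H^{i+j-N}(\cF(-j))$. The latter group is dual to $H^h(\cF^*(j-5))$, where $h=(m-i)+(b+4-j)\ge1$. It is zero because $h+j-5=b+m-i-1\ge b$.
\end{proof}

Now let $M$ be as in Proposition~\ref{mod} with $a=4$, and take $e=0$ and $s=2$ in Section 3. In the minimal resolution of $M$, the module $F_i$ is generated in degrees $i$, $i+1$ and $i+2$, and $F_6=0$. We allow ourselves to add copies of the trivial complex $S(-5)\to S(-5)$ to $F_3\to F_2$. Put $V=\cZ_2(5)$. Each added copy adds a summand $\cO$ to $V$, so we may assume that the rank $r$ of $V$ is at least $c_1(V)+2$. We have exact sequences
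\begin{gather}
0\to\cF_5(5)\to\cF_4(5)\to\cF_3(5)\to V\to0,\label{left}\\
0\to V\to\cF_2(5)\to\cF_1(5)\to\cF_0(5)\to0.\label{right}
\end{gather}
The summands of $\cF_3(5)$, $\cF_4(5)$, $\cF_5(5)$ have degrees at least $0$, $-1$, $-2$ respectively. In particular $c_1(V)\ge0$. The summands of $\cF_2(5)$ and $\cF_1(5)$ have degrees at most 3 and 4.

\begin{lemma}\label{sym}
{\rm (i)} $S^pV$ is $0$-regular for all $p\ge0$.

{\rm (ii)} $H^h((S^pV)(-t))=0$ if $h+p\le3$ and $t\ge2p+h+4$.
\end{lemma}

\begin{proof}
(i) Let $K=\ker(\cF_3(5)\to V)$. By \eqref{left}, $\wedge^iK$ has a resolution with $l$-th term $D^l(\cF_5(5))\otimes\wedge^{i-l}(\cF_4(5))$. This term is $(i+l)$-regular, so $\wedge^iK$ is $i$-regular. In turn $S^pV$ has a resolution with $i$-th term $\wedge^iK\otimes S^{p-i}(\cF_3(5))$, and (i) follows. Both resolutions are exact in every characteristic.

(ii) For $h=0$, note that $S^pV$ is a subbundle of $S^p(\cF_2(5))$, whose summands have degree at most $3p<2p+4$. Let $h>0$. The case $p=0$ is clear. For $p=1$, \eqref{right} gives $H^1_*(V)=0$ and $H^2(V(-t))=M_{5-t}$, which vanishes for $t>5$.

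There remains the case $p=2$, $h=1$, $t\ge9$. The quotient $V'=\cF_2(5)/V$ is a subbundle of $\cF_1(5)$. The bundle $S^2(\cF_2(5))/S^2V$ is an extension of $S^2V'$ by $V\otimes V'$, and both embed in sums of line bundles of degree at most 8. So its twist by $-t$ has no sections, and $H^1((S^2V)(-t))=0$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $n\ge2$ and $N\ge4n-3$. Then every singularity type occurs on $\Hi(\PP^N)$ at a smooth ACM variety of dimension $n$.
\end{theorem}

\begin{proof}
The case $n=2$ is contained in Theorem~\ref{low} (i), whose proof is independent of this one. So let $n\ge3$ and keep the notation above, where $\Mod$ has the given type at $M$. Put $v=c_1(V)+c+1$, so that $0\le v\le r+c-1$, and let
\[
G_0=\cO_{\PP^4}(1)^{v}\oplus\cO_{\PP^4}^{\,r+c-1-v},\qquad G=\pi^*G_0,\qquad E=\pi^*V .
\]
The summands $\cO(1)$ serve to cancel $c_1(V)$, which depends on the singularity. Let $X\subset W$ be the degeneracy scheme of a general $\varphi:G(-d)\to E$, $d\gg0$. It is smooth of dimension $n$, since $n=c+1$.

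We {\it claim} that $X$ is ACM. As $W$ is ACM of dimension $m>n$, it suffices to show $H^i_*(\cI_{X/W})=0$ for $1\le i\le n$. By \eqref{EN} this follows from
\begin{equation}\label{goal}
H^i_*(W,\cA_p)=0\quad\text{for } 0\le p\le c-1 \text{ and } p+1\le i\le m-1 .
\end{equation}
We have $\wedge^{r+p}G_0\simeq(\wedge^{c-1-p}G_0^*)(v)$. Hence $\cA_p$ is a twist of a direct sum of bundles $\pi^*\cF$, where
\[
\cF=(S^pV)^*(w)\quad\text{and}\quad p+2\le w\le c+1 .
\]
We check the hypotheses of Lemma~\ref{W} (ii). By Lemma~\ref{sym} (i) the bundle $\cF^*$ is $w$-regular, and $w\le n\le b$. For $i\ge p+1$ and $j\ge0$, the group $H^{i+j}(\cF(-j))$ is dual to $H^h((S^pV)(-t))$ with $h=4-i-j$ and $t=w+5-j$. We may assume $h\ge0$. Then $0\le j\le3-p-h$, so $h+p\le3$ and $t\ge2p+h+4$. The group vanishes by Lemma~\ref{sym} (ii). This proves \eqref{goal} and the claim.

Let $\mathbb A$ be the affine space of $5\times(b+4)$ matrices of linear forms. Over a neighborhood of our point in $\cC\times\mathbb A$, the data $W,\pi,E,G$ vary in a flat family. For $d\gg0$ the spaces $\Hom(G(-d),E)$ form a vector bundle $\cP$ there. By Proposition~\ref{complex} (i), $\cP$ has the given singularity type at $\varphi$. Taking degeneracy schemes defines a morphism from a neighborhood of $\varphi$ in $\cP$ to $\Hi(\PP^N)$. It remains to prove that this morphism is smooth at $\varphi$.

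Take a $B$-point of $\cP$ and a lifting $X_A$ of its image $X_B$. By Lemma~\ref{W} (i) we have $H^1(G^*\otimes G)=0$, so Proposition~\ref{det} applies to $X\subset W$. It also applies to $W\subset\PP^N$, with $d=1$. We construct a lifting in $\cP$ in four steps.

(a) By Proposition~\ref{det} (i) there is a lifting $W_A\supset X_A$ of $W_B$.

(b) By Proposition~\ref{det} (ii) for $W\subset\PP^N$, the scheme $W_A$ is defined by a matrix $\psi_A$ lifting $\psi_B$. Here we use that a lifting of $\cO^5$ to $\PP^N_A$ has a basis extending the one given over $B$. We obtain $\pi_A:W_A\to\PP^4_A$, and we put $G_A=\pi_A^*G_0$.

(c) By Proposition~\ref{det} (ii) for $X\subset W$, there are liftings $E_A$ and $\varphi_A$ on $W_A$ with degeneracy scheme $X_A$.

(d) By Proposition~\ref{complex} (iii) and Lemma~\ref{W} (i), the pull-back of \eqref{right} satisfies the hypothesis of Lemma~\ref{lift} (iii). So the complex given over $B$ lifts to an exact complex
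\[
0\to E_A\to\pi_A^*(\cF_2(5))\to\pi_A^*(\cF_1(5))\to\pi_A^*(\cF_0(5))\to0 .
\]
Lemma~\ref{W} (i) and induction on the length of $A$ give
\[
H^0(W_A,\pi_A^*\cO(j))=H^0(\PP^4_A,\cO(j))\quad\text{for all } j.
\]
Hence the last two maps come from a complex $F_{2,A}\to F_{1,A}\to F_{0,A}$ over $A[y_0,\dots,y_4]$ lifting the given one. By Proposition~\ref{complex} (ii) it defines a lifting in $\cC$, and $E_A$ is the pull-back of the corresponding bundle $V_A$.

Together with $\psi_A$ and $\varphi_A$, this is the required $A$-point of $\cP$.
\end{proof}

To pass to AG varieties we use twisted anticanonical divisors, as in \cite{KMMNP} and \cite{K3}.

\begin{corollary}\label{gor}
Let $n\ge2$ and $N\ge4n+1$. Then $\AG_n(\PP^N)$ satisfies Murphy's law.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} a given type occurs at a smooth ACM variety $Y\subset\PP^N$ of dimension $n+1$. Let $X\subset Y$ be the zero scheme of a general section of $\omega_Y^{-1}(d)$, $d\gg0$. Then $X$ is smooth, $\cI_{X/Y}\simeq\omega_Y(-d)$ has no intermediate cohomology, and $\omega_X\simeq\cO_X(d)$. So $X$ is AG.

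Near $(Y)$ the spaces $H^0(\omega_Y^{-1}(d))$ form a vector bundle $\cP$ over $\Hi(\PP^N)$. We show that taking zero schemes defines a morphism to $\Hi(\PP^N)$ which is smooth at our section. Given a $B$-point of $\cP$ and a lifting $X_A$, there is a lifting $Y_A\supset X_A$ by \eqref{serre} and Lemma~\ref{lift} (i). Then $X_A$ is a Cartier divisor on $Y_A$, and $\cO(X_A)\simeq\omega_{Y_A/A}^{-1}(d)$ because $H^1(\cO_Y)=0$. After multiplication by a unit of $A$, the equation of $X_A$ lifts the section given over $B$.
\end{proof}

In small dimension the symmetric powers are not needed, and a complete intersection can replace $W$. The varieties in (i) below are defined by Bourbaki ideals of maximal Cohen-Macaulay modules, as in \cite{HK}.

\begin{theorem}\label{low}
Murphy's law holds for

{\rm (i)} $\ACM_n(\PP^N)$ if $2\le n\le3$ and $N\ge n+3$, and for

{\rm (ii)} $\AG_n(\PP^N)$ if $2\le n\le6$ and $N\ge n+4$.
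\end{theorem}

\begin{proof}
Choose $M$ by Proposition~\ref{mod} with $a=N$. In Section 3 take $s=N$, and let $Y=T$ have dimension $m=n+2$ in case (i) and $m=n+3$ in case (ii). Thus $e\ge1$. Put $E=\cZ_s$. Adding copies of $Q\to Q$ to $F_{s+1}\to F_s$, we may assume that the rank $r$ of $E$ is odd and at least 3. As $s\ge\dim Q$, the bundle $E$ comes from a maximal Cohen-Macaulay module. So $E$, and by duality $E^*$, have no intermediate cohomology. By \eqref{syz}, $\det E$ is a twist of $\cO_Y$.

Let $d\gg0$. In case (i) let $X$ be the degeneracy scheme of a general map $\varphi:\cO_Y(-d)^{r+1}\to E$. In case (ii) let $X$ be the Pfaffian scheme of a general section $\varphi$ of $(\wedge^2E)(d)$. Then $X$ is a smooth $n$-fold. By \eqref{EN} (resp. \eqref{Pf}), $\cI_{X/Y}$ has a resolution of length $m-n-1$ by bundles without intermediate cohomology. So $X$ is ACM, and in case (ii) the formula for $\omega_X$ shows that it is AG.

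The spaces in which $\varphi$ is chosen form a vector bundle $\cP$ over a neighborhood of our point in $\cC$. By Proposition~\ref{complex} (i) it has the singularity type of $\Mod$ at $M$. Given a $B$-point of $\cP$ and a lifting $X_A$, Proposition~\ref{det} (resp. Proposition~\ref{pf}) provides liftings $Y_A$, $E_A$, $\varphi_A$ which define $X_A$. The equations of $Y_B$ lift to equations of $Y_A$, since $H^1_*(\cI_Y)=0$, and $H^0_*(\cO_{Y_A})=Q_A$. By Proposition~\ref{complex} (iii) and Lemma~\ref{lift} (iii), the complex \eqref{syz} lifts with left term $E_A$. By Proposition~\ref{complex} (ii) we obtain a lifting in $\cC$, and with $\varphi_A$ a lifting in $\cP$. So $\cP\to\Hi(\PP^N)$ is smooth at $\varphi$.
\end{proof}

\begin{example}
Fix $n\ge2$ and $j\ge2$.

(i) The type of $\Spec\ZZ[x]/(x^j)$ at its generic point gives a generically non-reduced component of $\Hi(\PP^{4n-3})$, in characteristic zero, whose general member is a smooth ACM $n$-fold. The type of $j$ concurrent lines gives such an $n$-fold at which the Hilbert scheme has $j$ branches.

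(ii) The type of $\Spec\ZZ/p^j$ gives a smooth ACM $n$-fold in $\PP^{4n-3}$, in characteristic $p$, which lifts to the Witt vectors of length $j$ but not to those of length $j+1$. For $n\ge3$ this is also true of the abstract variety. Indeed $H^1(\cO_X(1))=H^2(\cO_X)=0$, so the Hilbert functor is smooth over the deformation functor of $X$.

(iii) By Theorem~\ref{low} all of this happens for smooth ACM threefolds in $\PP^6$, and for smooth AG sixfolds in $\PP^{10}$.
\end{example}

\begin{remark}\label{sharp}
We discuss the bounds in characteristic zero.

(i) ACM schemes of codimension at most 2 and AG schemes of codimension 3 are unobstructed (\cite{El}, \cite{MR}). Hence for $n=2,3$ the scheme $\ACM_n(\PP^N)$ is smooth if $N\le n+2$ and satisfies Murphy's law otherwise. The same dichotomy holds for $\AG_n(\PP^N)$, $2\le n\le6$, with $n+3$ in place of $n+2$.

(ii) Theorem~\ref{low} (i) cannot hold for $n\ge5$. A smooth subvariety of codimension 3 and dimension at least 5 has Picard group generated by $\cO(1)$, by the Barth-Larsen theorem (see \cite{H}). If it is ACM, it is therefore AG and unobstructed. So in codimension 3 and dimension at least 2, only the case of fourfolds in $\PP^7$ is left open.

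(iii) Hartshorne's conjecture \cite{H} predicts that smooth $n$-folds in $\PP^N$ with $N<3n/2$ are complete intersections, hence unobstructed. If so, the least $N$ for which $\ACM_n(\PP^N)$ satisfies Murphy's law lies between $3n/2$ and $4n-3$. We do not know its value for any $n\ge4$.
\end{remark}

\end{document}
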